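\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{The Tight Continuity Bound for Equivocation\\ from Fano's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the tight continuity bound of Alhejji and Smith for the conditional Shannon entropy. The signs of two elementary derivatives reduce it to Fano's inequality.
\end{abstract}

\section{Introduction}

The largest change in Shannon entropy that is possible within a given total variation distance is known exactly \cite{Z07,A07,HY10}. For conditional entropy, the bounds of \cite{AF04,W16} do not depend on the size of the conditioning system, but they are not exact. Alhejji and Smith \cite{AS20} found the exact classical bound by moving probability weights in a sequence of stages. Their result was later extended to classical--quantum states \cite{W20} and to R\'enyi entropies \cite{JD20,CL26}. Recently, Berta, Costa Rico, Kossmann, Lami and Zeiss \cite{B26} settled the fully quantum problem, and their method also gives a short classical proof. In this note, we give a more elementary one.

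Let $\cX=\{1,\dots,|\cX|\}$, with $|\cX|\geq 2$, and $\cY=\{1,\dots,|\cY|\}$. Logarithms are in base 2. Put $\eta(s)=s\log s$, with $\eta(0)=0$, and let $h(s)=-\eta(s)-\eta(1-s)$ be the binary entropy. For an array $w:\cX\times\cY\to[0,\infty)$, not necessarily normalized, write $w_Y(j)=\sum_{i} w(i,j)$ and
\begin{align}\label{eq:F}
F(w):=\sum_{j\in\cY}\eta\big(w_Y(j)\big)-\sum_{i\in\cX}\sum_{j\in\cY}\eta\big(w(i,j)\big).
\end{align}
If $(X,Y)$ has distribution $p$, then $F(p)$ is the equivocation $H(X|Y)=H(XY)-H(Y)$. Distances between distributions are measured by $\TV(p,q)=\frac12\sum_{i,j}|p(i,j)-q(i,j)|$.

\medskip
\noindent\textit{Main Result (Alhejji and Smith \cite{AS20}):}
Suppose that $(X,Y)\sim p$ and $(X',Y')\sim q$ take values in $\cX\times\cY$, that $0<\epsilon\leq 1-\frac{1}{|\cX|}$, and that $\TV(p,q)\leq\epsilon$. Then
\begin{align}\label{eq:bound}
|H(X|Y)-H(X'|Y')|\leq \epsilon\log(|\cX|-1)+h(\epsilon).
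\end{align}
For every such $\epsilon$, equality holds for some pair with $\TV(p,q)=\epsilon$.
\medskip

The simplest earlier proof that we know is \cite[Appendix~A]{B26}. It constructs a comparison distribution from $q$, $\epsilon$ and $|\cX|$ so as to match the extremal example, and expands the entropy difference into a linear term and three relative entropies. These are controlled by data processing, total variation duality and three pointwise bounds on the comparison distribution, and the estimates are then summed to give \eqref{eq:bound}. The proof below has no comparison distribution to guess, no relative entropy and no constants to match. We replace $q$ by the part it shares with $p$, and observe that the difference of equivocations is then a convex function of that part, for a fixed marginal on $\cY$. At an extreme point, the claim is Fano's inequality.

Several ingredients have precedents. The plan of reducing to the case of zero equivocation is that of \cite{AS20}. Splitting off the shared part underlies the coupling proof of the unconditional bound, which also ends with Fano's inequality \cite{Z07,S13}. The convexity of $s\mapsto\eta(s)-\eta(s+\alpha)$, followed by passage to an extreme point, is one stage of Audenaert's proof of the unconditional bound \cite[Sec.~II-E]{A07}. What we add is that, once the excess of $q$ over $p$ is discarded, this one stage does the entire reduction, even with conditioning and unequal marginals.

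\section{Proof}

By symmetry, it suffices to bound $F(p)-F(q)$ from above. Write
\begin{align}
p=m+a,\qquad\text{where } m(i,j):=\min\{p(i,j),q(i,j)\}.
\end{align}
The array $a$ is the positive part of $p-q$, so its entries sum to $\TV(p,q)$. There are three steps.

\subsection{Discarding}

The function $F$ is continuous, and wherever $w(i,j)>0$,
\begin{align*}
\frac{\partial F}{\partial w(i,j)}=\log\frac{w_Y(j)}{w(i,j)}\geq 0.
\end{align*}
So $F$ is non-decreasing in each entry. Since $q\geq m$ entrywise,
\begin{align}\label{eq:discard}
F(p)-F(q)\leq F(m+a)-F(m).
\end{align}

\subsection{Concentrating}

Keep $a$ fixed, and let $u$ range over the polytope of non-negative arrays with $u_Y=m_Y$. On this polytope the marginal terms in \eqref{eq:F} do not vary, so
\begin{align*}
F(u+a)-F(u)=\text{constant}+\sum_{i,j}\Big[\eta\big(u(i,j)\big)-\eta\big(u(i,j)+a(i,j)\big)\Big].
\end{align*}
Each bracket is a continuous function of $u(i,j)\geq0$, and it is convex because $\eta''(s)=1/(s\ln 2)$ is decreasing. Hence $F(u+a)-F(u)$ is largest at some vertex $v$. The polytope is a product of simplices, one for each $j$, so $v$ places all of the weight $m_Y(j)$ on a single entry $(f(j),j)$, for some function $f:\cY\to\cX$. In particular, $F(v)=0$. Since $m$ lies in the polytope,
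\begin{align}\label{eq:concentrate}
F(m+a)-F(m)\leq F(v+a).
\end{align}

\subsection{Guessing}

The array $v+a$ has the same total weight as $m+a=p$, so it is the distribution of some pair $(\tilde X,\tilde Y)$. Only $a$ has weight off the graph of $f$. The guess $f(\tilde Y)$ for $\tilde X$ therefore has error probability $\delta\leq\TV(p,q)\leq\epsilon$. Let $E$ be the indicator of an error. Fano's inequality \cite[Sec.~2.10]{CT06}, written out with its one-line proof, gives
\begin{align}\label{eq:guess}
F(v+a)=H(\tilde X|\tilde Y)=H(\tilde X|E\tilde Y)+H(E|\tilde Y)\leq\delta\log(|\cX|-1)+h(\delta).
\end{align}
The right-hand side has derivative $\log\frac{(|\cX|-1)(1-\delta)}{\delta}$, so it increases on $[0,1-\frac1{|\cX|}]$ and we may replace $\delta$ by $\epsilon$. Chaining \eqref{eq:discard}, \eqref{eq:concentrate} and \eqref{eq:guess} proves \eqref{eq:bound}.

For equality, we use the example in \cite{AS20}. Take $q(1,1)=1$, $p(1,1)=1-\epsilon$, and $p(i,1)=\epsilon/(|\cX|-1)$ for $i\neq1$, with all other entries zero. Then $\TV(p,q)=\epsilon$, $F(q)=0$ and $F(p)=\epsilon\log(|\cX|-1)+h(\epsilon)$. \hfill$\blacksquare$

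\section{Concluding remarks}

The first step is what makes the second possible. Had we kept the excess $b=q-m$, the brackets in the second step would have had the form $\eta(u+b)-\eta(u+a)$, which is strictly concave in $u$ at every entry where $q>p$. Monotonicity removes exactly these terms, and it loses nothing on the extremal pair.

The proof also covers a countably infinite $\cY$, with $H(X|Y)=\sum_j p_Y(j)H(X|Y=j)$. This case was posed as a question in \cite{AS20} and settled in \cite{W20} by approximation. Indeed, $F(w)$ is a sum over $j$ of terms that depend only on $w(\cdot,j)$ and lie in $[0,w_Y(j)\log|\cX|]$. We can therefore apply the first two steps to each $j$ separately and sum, and the third step is unchanged.

Unlike the method of \cite{B26}, the argument does not carry over to fully quantum states. There the conditional entropy can be negative, and the monotonicity behind \eqref{eq:discard} fails.

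\end{document}
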